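\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Endpoint Poincar\'e-Sobolev inequalities]{Endpoint Poincar\'e-Sobolev inequalities for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the mean oscillation of $f$ on each cube $Q$ is at most $a(Q)$, where $a$ satisfies the $SD_p^s(w)$ condition of P\'erez and Rela, and let $q=p(1+1/s)$. For every weight $w$ we prove that
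\[
\|f-f_Q\|_{L^{q,s+1}(Q,\frac{w\,dx}{w(Q)})}\le C_n(1+s)\|a\|^{\frac{s}{s+1}}a(Q).
\]
Both Lorentz indices are optimal, even for $A_\infty$ weights, and so is the order of the constant for $s\ge1$. The best previous estimates at the exponent $q$, due to Claros, P\'erez and Zheng, are of weak type. It follows that the strong $L^q(w)$ inequality holds for the whole class $SD_p^s(w)$ and all weights if and only if $p\ge s$. For the fractional functionals $\ell(Q)^\alpha(\mu(Q)/w(Q))^{1/p}$ we prove it for all $p\ge1$. As an application we obtain strong two weight Poincar\'e-Sobolev inequalities for higher order derivatives with the optimal power $1/p$ of the $A_p$ constant.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Moser's iteration for degenerate elliptic equations, as carried out in \cite{FKS}, depends on a gain of integrability in a weighted Poincar\'e inequality. Franchi, P\'erez and Wheeden \cite{FPW} showed that gains of this kind can be obtained without mentioning derivatives. One assumes that
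\begin{equation}\label{eq:start}
\frac1{|Q|}\int_Q|f-f_Q|\,dx\le a(Q)\qquad\text{for every cube }Q\subset\R^n,
\end{equation}
where $a$ is a nonnegative functional on cubes with a summability property. The aim of this paper is to determine how much integrability follows from the second of the two properties below. The first comes from \cite{FPW}, and the second from the work of P\'erez and Rela \cite{PR}.

\begin{definition}
Let $w$ be a weight, $1\le p<\infty$ and $0<s<\infty$. We write $a\in D_p(w)$ if
\[
\sum_i a(Q_i)^pw(Q_i)\le C^pa(Q)^pw(Q)
\]
whenever the $Q_i$ are pairwise disjoint subcubes of a cube $Q$. We write $a\in SD_p^s(w)$ if, for the same families,
\begin{equation}\label{eq:SD}
\sum_i a(Q_i)^pw(Q_i)\le C^p\Big(\frac{\sum_i|Q_i|}{|Q|}\Big)^{p/s}a(Q)^pw(Q).
\end{equation}
The least constants $C\ge1$ are denoted by $\|a\|_{D_p(w)}$ and $\|a\|$, respectively. We omit $w$ from the notation when $w=1$.
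\end{definition}

Throughout the paper, norms over $(Q,w)$ refer to the probability measure $w\,dx/w(Q)$ on $Q$, and
\[
q=p\Big(1+\frac1s\Big).
\]
The main theorem of P\'erez and Rela \cite[Theorem 1.5]{PR} says that \eqref{eq:start} and \eqref{eq:SD}, with $s>1$ and $w\in A_\infty$, imply $\|f-f_Q\|_{L^p(Q,w)}\le C_ns\|a\|^sa(Q)$. It has been improved by Lerner, Lorist and Ombrosi \cite[Theorem 5.3]{LLO}, who proved \eqref{eq:LLO} below. More recently, Claros, P\'erez and Zheng \cite[Theorems 1.8 and 1.10]{CPZ} found the exponent $q$ and proved \eqref{eq:CPZ1} and \eqref{eq:CPZ2}.

\begin{theorem}[\cite{LLO,CPZ}]\label{thm:known}
Let $w$ be a weight, let $p>1$ and $a\in SD_p^s(w)$, and assume \eqref{eq:start}. Then
\begin{align}
\|f-f_Q\|_{L^p(Q,w)}&\le C_n(1+s)\|a\|\,a(Q),\label{eq:LLO}\\
\|f-f_Q\|_{L^{q,\infty}(Q,w)}&\le C_n(1+s)\|a\|^{\frac{2s}{s+1}}a(Q),\label{eq:CPZ1}\\
\|f-f_Q\|_{L^{q,\infty}(Q,w)}&\le C_n\,q\,[w]_{A_\infty}\|a\|^{\frac{s}{s+1}}a(Q).\label{eq:CPZ2}
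\end{align}
\end{theorem}

The $SD_p^s(w)$ condition was introduced to obtain strong estimates in situations where the truncation method does not apply. It is therefore natural to ask whether the weak norm in \eqref{eq:CPZ1} and \eqref{eq:CPZ2} can be replaced by the strong one. We will see that the answer depends on the sign of $p-s$.

\subsection{The optimal Lorentz estimate}

We treat oscillations with respect to polynomials at the same time. Fix an integer $m\ge1$, let $P_Qf$ be the orthogonal projection of $f$, over $Q$, onto the polynomials of degree less than $m$, and put
\[
\osc(f;Q)=\frac1{|Q|}\int_Q|f-P_Qf|\,dx .
\]
For $m=1$ we have $P_Qf=f_Q$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $w$ be any weight, $1\le p<\infty$, $0<s<\infty$ and $a\in SD_p^s(w)$. Let $f\in L^1_{\rm loc}(\R^n)$ satisfy $\osc(f;Q)\le a(Q)$ for all cubes. Then, for every cube $Q$,
\begin{equation}\label{eq:main}
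\|f-P_Qf\|_{L^{q,s+1}(Q,w)}\le C_{n,m}\min\{1+s,\,q[w]_{A_\infty}\}\,\|a\|^{\frac s{s+1}}a(Q),
\end{equation}
where $[w]_{A_\infty}=\infty$ is allowed. If $p\ge s$, the same bound holds for the strong norm $\|f-P_Qf\|_{L^q(Q,w)}$. Moreover, for all $p$ and $s$,
\begin{equation}\label{eq:mainp}
\|f-P_Qf\|_{L^{p}(Q,w)}\le C_{n,m}(1+s)\|a\|^{\frac s{s+1}}a(Q).
\end{equation}
\end{theorem}

This improves each of the three estimates in Theorem \ref{thm:known}. The target space in \eqref{eq:CPZ1} and \eqref{eq:CPZ2} becomes strictly smaller, the power of $\|a\|$ in \eqref{eq:CPZ1} is halved, and the linear bound \eqref{eq:LLO} becomes sublinear. The next theorem shows that one cannot go further in any of these directions.

\begin{theorem}\label{thm:sharp}
Let $n\ge1$, $1\le p<\infty$ and $0<s<\infty$.
\begin{enumerate}
\item There are $w\in A_\infty$, $a\in SD_p^s(w)$, a function $f$ satisfying \eqref{eq:start} and a cube $Q$ such that
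\[
f-f_Q\notin L^{q,\tau}(Q,w)\qquad\text{for every }0<\tau<s+1 .
\]
In particular $f-f_Q\notin L^{t,\infty}(Q,w)$ for $t>q$, and $f-f_Q\notin L^q(Q,w)$ if $p<s$.
\item There are $c_n,K_n>0$ with the following property. If $s\ge1$ and $K\ge K_n$, there are a weight $w$, a functional $a\in SD^s_p(w)$ with $\|a\|\le K$, a function $f$ satisfying \eqref{eq:start} and a cube $Q$ such that
\[
|f-f_Q|\ge c_n\,s\,K^{\frac s{s+1}}a(Q)>0\qquad w\text{-a.e. on }Q .
\]
\end{enumerate}
\end{theorem}

\subsection{Generalized strong \texorpdfstring{$(q,p)$}{(q,p)} Poincar\'e-Sobolev}

Although the strong estimate fails in general when $p<s$, it holds for the basic examples of the theory. Define
\[
a_w(Q)=a(Q)\Big(\frac{w(Q)}{|Q|}\Big)^{1/p},\qquad \frac1{p^*}=\frac1p-\frac1s .
\]
Then $a\in SD_p^s(w)$ means exactly that $a_w\in SD_p^s$, and by H\"older's inequality this holds if $a_w\in D_{p^*}$. This slightly stronger condition is enough.

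\begin{theorem}\label{thm:strong}
Let $w$ be any weight, let $1\le p<s<\infty$, and assume that $a_w\in D_{p^*}$. If $\osc(f;Q)\le a(Q)$ for all cubes, then
\[
\|f-P_Qf\|_{L^q(Q,w)}\le C_{n,m}(1+s)^{1+\frac1q}\|a_w\|_{D_{p^*}}^{\frac s{s+1}}\,a(Q).
\]
\end{theorem}

\begin{corollary}\label{cor:frac}
Let $w$ be any weight, $\mu$ a Radon measure, $\alpha>0$ and $1\le p<\infty$. Suppose that
\[
\osc(f;Q)\le a(Q):=\ell(Q)^\alpha\Big(\frac{\mu(Q)}{w(Q)}\Big)^{1/p}
\]
for all cubes. Then, with $q=p(1+\alpha/n)$,
\[
\Big(\frac1{w(Q)}\int_Q|f-P_Qf|^{q}\,w\,dx\Big)^{1/q}\le C_{n,m}\Big(1+\frac n\alpha\Big)^2a(Q).
\]
\end{corollary}

For this functional, \cite[Corollary 1.7]{PR} gives the exponent $p$, and Theorem \ref{thm:known} gives strong estimates only below $q$.

\subsection{The case of \texorpdfstring{$A_r$}{Ar} weights}

For $r\ge1$ and $p<rs$, let $\frac1{p_r^*}=\frac1p-\frac1{rs}$. When $w\in A_r$, \cite[Theorem 1.5]{CPZ} gives a weak $L^{p_r^*}(w)$ estimate with constant $C_np_r^*[w]_{A_\infty}[w]_{A_r}^{1/(rs)}\|a\|$. Our method shows that $A_\infty$ is not needed here either. A condition on the single cube $Q$ suffices.

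\begin{theorem}\label{thm:Ar}
Under the hypotheses of Theorem \ref{thm:main}, let $r\ge 1$ and $p<rs$. Let $Q$ be a cube such that
\begin{equation}\label{eq:onecube}
\Big(\frac{|E|}{|Q|}\Big)^r\le K\,\frac{w(E)}{w(Q)}\qquad\text{for all measurable }E\subset Q .
\end{equation}
Then
\[
\|f-P_Qf\|_{L^{p_r^*,\infty}(Q,w)}\le C_{n,m}\Big(1+p_r^*\min\Big\{\frac sp,[w]_{A_\infty}\Big\}\Big)K^{\frac1{rs}}\|a\|\,a(Q).
\]
\end{theorem}

If $w\in A_r$, then \eqref{eq:onecube} holds with $K=[w]_{A_r}$. The exponent $p_r^*$ is shown to be sharp in \cite{CPZ} for $r\le p$ and $s\ge n$. The following result covers every $r$, and its assumption on $s$ holds whenever $s\ge\min\{n,p\}$.

\begin{proposition}\label{pro:Ar}
Let $\frac1s\le\frac1p+\frac1n$, $r\ge1$, $1\le p<rs$ and $t>\max\{q,p_r^*\}$. Then there are a power weight $w\in A_r$, a functional $a\in SD_p^s(w)$, a function $f$ satisfying \eqref{eq:start} and a cube $Q$ such that $f-f_Q\notin L^{t,\infty}(Q,w)$.
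\end{proposition}

\subsection{Poincar\'e-Sobolev inequalities with higher order derivatives}

P\'erez and Rela proved a $(p,p)$ inequality for $\nabla^mf$ with constant $C[u,v]_{A_p}^{1/p}$, assuming $(u,v)\in A_p$ and $u\in A_\infty$ \cite[Corollary 1.25]{PR}. We reach the Sobolev exponent with the same power of $[u,v]_{A_p}$ and no other assumption on the weights.

\begin{theorem}\label{thm:higher}
Let $1\le p<\infty$, $1\le m<n$, $1\le t<n/m$ and $\kappa=\frac{pn}{n-mt}$. If $(u,v)\in A_p$ and $f\in W^{m,t}(Q)$, then
\[
\|f-P_Qf\|_{L^\kappa(Q,u)}\le C\ell(Q)^m\Big(\frac{[u,v]_{A_p}}{u(Q)}\int_Q|\nabla^mf|^pv\Big)^{\frac1\kappa}\Big(\frac1{|Q|}\int_Q|\nabla^mf|^t\Big)^{\frac mn},
\]
where $C=C(n,m,p,t)$.
\end{theorem}

\begin{corollary}\label{cor:higher}
Let $1\le p<\infty$, $1\le m<n$ and $f\in W^{m,1}(Q)$.
\begin{enumerate}
\item If $(u,v)\in A_p$ and $\kappa=\frac{pn}{n-m}$, then
\[
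\|f-P_Qf\|_{L^\kappa(Q,u)}\le C[u,v]_{A_p}^{\frac1p}\ell(Q)^m\Big(\frac1{u(Q)}\int_Q|\nabla^mf|^pv\Big)^{\frac1p}.
\]
\item If $w\in A_r$, $1\le r\le p<nr/m$ and $\frac1\kappa=\frac1p-\frac m{nr}$, then
\[
\|f-P_Qf\|_{L^\kappa(Q,w)}\le C[w]_{A_p}^{\frac1\kappa}[w]_{A_r}^{\frac m{nr}}\ell(Q)^m\|\nabla^mf\|_{L^p(Q,w)},
\]
and the product of the two weight constants is at most $[w]_{A_r}^{1/p}$.
\end{enumerate}
Here $C$ depends only on $n,m,p,r$. In neither case can the power $1/p$ be lowered.
\end{corollary}

\begin{remark}
For $m=1$, the sharp one weight bound, which includes the $A_1$ conjecture of \cite{PR}, is due to Claros \cite{C}. That paper also treats higher order derivatives, by means of Riesz potentials. For two weight results see also \cite{CPZ,LW}. Hedberg's argument \cite{He} gives the weak form of Theorem \ref{thm:higher}, and for $m=1$ truncation then gives the strong form. Our contribution is the strong form for $m\ge2$. In that case $f$ cannot be truncated, and the maximal operator need not map $L^p(v)$ into $L^p(u)$.
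\end{remark}

\subsection{Outline}

Section \ref{sec:prelim} contains notation and a sparse bound by median oscillations. Sparse domination was brought to this problem in \cite{LLO}. Medians matter here because, unlike mean oscillations, they give a sparse sum that is controlled in $L^1(dx)$. In Section \ref{sec:main} we rearrange this sum in decreasing order at each point, and prove Theorems \ref{thm:main} and \ref{thm:Ar}. Theorem \ref{thm:strong} needs a further decomposition, which is given in Section \ref{sec:strong}. The examples are in Section \ref{sec:examples}, and Section \ref{sec:higher} deals with higher order derivatives.

\section{Preliminaries and auxiliary results}\label{sec:prelim}

Functions are real valued. Cubes are half open with sides parallel to the axes, $\ell(Q)$ is the side length of $Q$, and $\cD(Q)$ is the family of its dyadic subcubes. A weight is a nonnegative locally integrable function. Estimates over $(Q,w)$ are stated for cubes with $w(Q)>0$, and $a(R)^pw(R)$ is understood to be $0$ when $w(R)=0$. Until the end of Section \ref{sec:strong}, $C$ depends only on $n$ and $m$. We write
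\[
\theta=\frac ps,\qquad\text{so that}\qquad q=p+\theta,\quad \frac\theta q=\frac1{s+1}.
\]

For a measure $\nu$ we use the Lorentz quasi-norms
\[
\|g\|_{L^{t,\tau}(\nu)}=\Big(\tau\int_0^\infty\big(\lambda\,\nu\{|g|>\lambda\}^{1/t}\big)^\tau\frac{d\lambda}\lambda\Big)^{1/\tau},
\]
with the supremum over $\lambda$ when $\tau=\infty$. With this normalization they are nonincreasing in $\tau$, and for $\tau=t$ we get the $L^t$ norm \cite[Chapter V]{SW}.

As usual,
\[
[u,v]_{A_p}=\sup_R\frac{u(R)}{|R|}\Big(\frac1{|R|}\int_Rv^{1-p'}\Big)^{p-1},
\]
where the last factor is $\|v^{-1}\|_{L^\infty(R)}$ if $p=1$, and $[w]_{A_p}=[w,w]_{A_p}$. By H\"older's inequality,
\begin{equation}\label{eq:Ap}
\frac1{|R|}\int_R|g|\le[u,v]_{A_p}^{1/p}\Big(\frac1{u(R)}\int_R|g|^pv\Big)^{1/p}.
\end{equation}
We denote by $[w]_{A_\infty}$ the Fujii-Wilson constant. The sharp reverse H\"older inequality of \cite{HPR} gives
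\begin{equation}\label{eq:RH}
w(E)\le2\Big(\frac{|E|}{|R|}\Big)^{1/(2^{n+1}[w]_{A_\infty})}w(R),\qquad E\subset R .
\end{equation}

Polynomials have degree less than $m$. The projection $P_R$ fixes polynomials and satisfies
\begin{equation}\label{eq:proj}
\sup_R|P_Rg|\le\frac C{|R|}\int_R|g|;
\end{equation}
see \cite[Section 8]{PR}. We also need the Remez inequality \cite{BG}: for every polynomial $\pi$,
\begin{equation}\label{eq:remez}
\sup_R|\pi|\le C\sup_E|\pi|\qquad\text{if }E\subset R,\ |E|\ge|R|/4 .
\end{equation}

We call a family $\cS\subset\cD(Q)$ \emph{sparse} if, for each $R\in\cS$, the cubes of $\cS$ strictly contained in $R$ cover at most half of $R$. Generation $k\ge0$ of $\cS$ consists of its cubes that are strictly contained in exactly $k$ other cubes of $\cS$. It is a disjoint family, and it covers at most the fraction $2^{-k}$ of each cube of generation $0$. Subfamilies of sparse families are sparse.

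The next lemma is a polynomial version of Lerner's local mean oscillation formula \cite{L}, in the form given by Hyt\"onen \cite{Hy}, together with a packing estimate for the coefficients.

\begin{lemma}\label{lem:sparse}
Let $f\in L^1(Q)$. There are a sparse family $\cS\subset\cD(Q)$ containing $Q$ and numbers $b(R)\ge0$ such that
\begin{equation}\label{eq:dom}
|f-P_Qf|\le C\sum_{R\in\cS}b(R)\chi_R\qquad\text{a.e. on }Q,
\end{equation}
and, for every $R\in\cS$,
\begin{equation}\label{eq:pack}
T(R):=\sum_{R'\in\cS,\ R'\subset R}b(R')|R'|\le|R|\osc(f;R).
\end{equation}
In particular, $b(R)\le\osc(f;R)$.
\end{lemma}

\begin{proof}
Let $\delta=2^{-n-2}$. For $R\in\cD(Q)$, let $\omega(R)$ be the infimum of those $\lambda\ge0$ for which some polynomial $\pi$ satisfies $|\{x\in R:|f-\pi|>\lambda\}|\le\delta|R|$. The infimum is attained. Indeed, if $\pi_i$ corresponds to $\lambda_i\downarrow\omega(R)$, then $\sup_R|\pi_i-\pi_1|\le C\lambda_1$ by \eqref{eq:remez}. A subsequence therefore converges uniformly on $R$ to a polynomial $\pi_R$, and by Fatou's lemma the set
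\[
E_R=\{x\in R:|f-\pi_R|>\omega(R)\}
\]
has measure at most $\delta|R|$.

Define the successors of $R$ to be the maximal cubes $R'\in\cD(R)$ with $|R'\cap E_R|>2^{-n-1}|R'|$. They cover almost all of $E_R$, their total measure is at most $|R|/2$, and by maximality $|R'\cap E_R|\le|R'|/2$. Thus $R'\setminus(E_R\cup E_{R'})$ has measure at least $|R'|/4$, and \eqref{eq:remez} gives
\[
\sup_{R'}|\pi_{R'}-\pi_R|\le C(\omega(R)+\omega(R')).
\]
Let $\cS$ consist of $Q$, its successors, their successors, and so on. This family is sparse. For almost every $x\in Q$ there is a smallest $R\in\cS$ containing $x$, and $x\notin E_R$. Telescoping gives
\begin{equation}\label{eq:tel}
|f-\pi_Q|\le C\sum_{R\in\cS}\omega(R)\chi_R\qquad\text{a.e. on }Q.
\end{equation}

Fix $R\in\cS$. If $R'\subset R$ and $\omega(R')>\lambda$, then $|f-P_Rf|>\lambda$ on a subset of $R'$ of measure greater than $\delta|R'|$. Applying this to the maximal such cubes of $\cS$ and using sparseness, we get
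\[
\sum_{R'\in\cS,\ R'\subset R,\ \omega(R')>\lambda}|R'|\le\frac2\delta\,|\{x\in R:|f-P_Rf|>\lambda\}| .
\]
Integration in $\lambda$ yields
\begin{equation}\label{eq:packomega}
\sum_{R'\in\cS,\ R'\subset R}\omega(R')|R'|\le\frac2\delta|R|\osc(f;R).
\end{equation}
In particular $\omega(Q)\le C\osc(f;Q)$. By \eqref{eq:proj}, \eqref{eq:tel} and \eqref{eq:packomega}, we also have $|P_Qf-\pi_Q|=|P_Q(f-\pi_Q)|\le C\osc(f;Q)$ on $Q$. The lemma follows with $b(Q)=\frac12\osc(f;Q)$ and $b(R)=\frac\delta4\omega(R)$ for $R\ne Q$.
\end{proof}

The following lemma lets us sum in $L^{t,\tau}$ with constants that stay bounded as $t\to1$.

\begin{lemma}\label{lem:sum}
Let $1\le t<\infty$, $1\le\tau\le\infty$ and $\sigma\ge1$. If $G_0\ge G_1\ge\dots\ge0$ and $\|G_k\|_{L^{t,\tau}(\nu)}\le2^{-k/\sigma}H$ for all $k$, then $\|\sum_kG_k\|_{L^{t,\tau}(\nu)}\le12\sigma H$.
\end{lemma}

\begin{proof}
Let $N=\lceil2\sigma\rceil\le3\sigma$. Then $\sum_kG_k\le N\sum_{i\ge0}G_{iN}$, and
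\[
\nu\Big\{\sum_iG_{iN}>\lambda\Big\}^{1/t}\le\sum_i\nu\{G_{iN}>2^{-i-1}\lambda\}^{1/t}.
\]
By Minkowski's inequality in $L^\tau(d\lambda/\lambda)$, the quasi-norm of $\sum_iG_{iN}$ is at most $\sum_i2^{i+1}4^{-i}H=4H$.
\end{proof}

\section{The proofs of Theorems \ref{thm:main} and \ref{thm:Ar}}\label{sec:main}

We prove a local statement of Gagliardo-Nirenberg type, which will be used again in Section \ref{sec:higher}.

\begin{proposition}\label{pro:local}
Let $1\le p<\infty$, $0<s<\infty$ and $f\in L^1(Q)$. Suppose that every disjoint family $\{Q_i\}\subset\cD(Q)$ satisfies
\begin{equation}\label{eq:H}
\sum_i\osc(f;Q_i)^p\frac{w(Q_i)}{w(Q)}\le A^p\Big(\frac{\sum_i|Q_i|}{|Q|}\Big)^{\theta}.
\end{equation}
Put $B=\osc(f;Q)$ and $\Lambda=A^{\frac s{s+1}}B^{\frac1{s+1}}$. Then
\begin{align*}
\|f-P_Qf\|_{L^{q,s+1}(Q,w)}&\le C\min\{1+s,q[w]_{A_\infty}\}\Lambda,\\
\|f-P_Qf\|_{L^p(Q,w)}&\le C(1+s)\Lambda.
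\end{align*}
\end{proposition}

\begin{proof}
We may assume that $|Q|=w(Q)=1$ and $B>0$. Take $\cS$ and $b$ from Lemma \ref{lem:sparse}. Almost every $x$ lies in finitely many cubes $R\in\cS$. List the corresponding numbers $b(R)$ in nonincreasing order, with multiplicity and followed by zeros, as $G_0(x)\ge G_1(x)\ge\cdots$. Then
\begin{equation}\label{eq:G}
|f-P_Qf|\le C\sum_{R\in\cS}b(R)\chi_R=C\sum_{k\ge0}G_k\qquad\text{a.e.}
\end{equation}
For $\lambda>0$, let $\cS_{\lambda,k}$ be generation $k$ of the sparse family $\{R\in\cS:b(R)>\lambda\}$. We have $G_k(x)>\lambda$ exactly when $x$ lies in at least $k+1$ cubes of that family. So, up to a null set, $\{G_k>\lambda\}$ is the disjoint union of the cubes of $\cS_{\lambda,k}$. Writing $\phi(\lambda)=|\{G_0>\lambda\}|$, we obtain from sparseness and \eqref{eq:pack} that
\begin{equation}\label{eq:leb}
|\{G_k>\lambda\}|\le2^{-k}\phi(\lambda),\qquad\int_0^\infty\phi(\lambda)\,d\lambda=\int_QG_0\le T(Q)\le B .
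\end{equation}

Apply \eqref{eq:H} to $\cS_{\lambda,k}$. Since $\lambda<b(R)\le\osc(f;R)$ for its cubes,
\begin{equation}\label{eq:key}
w\{G_k>\lambda\}\le2^{-k\theta}W(\lambda),\qquad W(\lambda):=(A/\lambda)^p\phi(\lambda)^\theta .
\end{equation}
If $w\in A_\infty$, we may instead apply \eqref{eq:RH} in each cube of $\cS_{\lambda,0}$, and then \eqref{eq:key} with $k=0$. Hence in all cases
\begin{equation}\label{eq:key2}
w\{G_k>\lambda\}\le2^{1-k\beta}W(\lambda),\qquad\frac1\beta=\min\Big\{\frac sp,2^{n+1}[w]_{A_\infty}\Big\}.
\end{equation}

The second Lorentz index comes from the identity
\[
\big(\lambda W(\lambda)^{1/q}\big)^{s+1}=\lambda^{s+1}W(\lambda)^{s/p}=A^s\lambda\,\phi(\lambda).
\]
Together with \eqref{eq:leb} and \eqref{eq:key2}, it gives
\[
\|G_k\|_{L^{q,s+1}(w)}\le2^{\frac{1-k\beta}q}\big((s+1)A^sB\big)^{\frac1{s+1}}\le4\cdot2^{-k\beta/q}\Lambda .
\]
The first estimate now follows from \eqref{eq:G} and Lemma \ref{lem:sum} with $\sigma=1+q/\beta$, because $qs/p=s+1$.

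For the second estimate we separate the coefficients larger than $\Lambda$:
\begin{equation}\label{eq:split}
\sum_{R\in\cS}b(R)\chi_R\le\sum_{k\ge0}\min\{G_k,\Lambda\}+\sum_{k\ge0}\sum_{R\in\cS_{\Lambda,k}}b(R)\chi_R .
\end{equation}
By \eqref{eq:leb}, $\phi(\lambda)\le B/\lambda$. Therefore \eqref{eq:H} gives
\[
\Big\|\sum_{R\in\cS_{\Lambda,k}}b(R)\chi_R\Big\|_{L^p(w)}\le A\big(2^{-k}B/\Lambda\big)^{1/s}=2^{-k/s}\Lambda .
\]
Also, \eqref{eq:key} gives $w\{G_k>\lambda\}\le(\Lambda_k/\lambda)^q$, where $\Lambda_k=2^{-k/(s+1)}\Lambda$. Since $q\ge p\ge1$,
\begin{align*}
\|\min\{G_k,\Lambda\}\|_{L^p(w)}^p&\le\Lambda_k^p+p\int_{\Lambda_k}^\Lambda\lambda^{p-1}\Big(\frac{\Lambda_k}\lambda\Big)^pd\lambda\\
&=\Lambda_k^p\Big(1+\frac{pk\log2}{s+1}\Big)\le\Lambda_k^p\Big(1+\frac k{s+1}\Big)^p.
\end{align*}
Both series in \eqref{eq:split} thus have $L^p(w)$ norm at most $C(1+s)\Lambda$.
\end{proof}

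\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition \eqref{eq:H} holds with $A=\|a\|a(Q)$, and $B\le a(Q)$. Hence $\Lambda\le\|a\|^{s/(s+1)}a(Q)$, which proves \eqref{eq:main} and \eqref{eq:mainp}. If $p\ge s$, then $q\ge s+1$, so the $L^q$ norm is at most the $L^{q,s+1}$ quasi-norm.
\end{proof}

\begin{remark}
In \cite{PR}, condition \eqref{eq:SD} is imposed only on families with $\sum_i|Q_i|<|Q|$. This makes no difference once $\|a\|\ge1$, because each family used above is either $\{Q\}$ or has total measure at most $|Q|/2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:Ar}]
We keep the notation above, with $A=\|a\|a(Q)$. By \eqref{eq:onecube} and \eqref{eq:key}, $\phi(\lambda)^r\le KW(\lambda)$. Therefore
\[
W(\lambda)\le(A/\lambda)^p\big(KW(\lambda)\big)^{\theta/r}.
\]
As $W(\lambda)$ is finite and $1-\theta/r=p/p_r^*$, this says that $\lambda W(\lambda)^{1/p_r^*}\le K^{1/(rs)}A$. By \eqref{eq:key2},
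\[
\|G_k\|_{L^{p_r^*,\infty}(w)}\le2\cdot2^{-k\beta/p_r^*}K^{\frac1{rs}}A,
\]
and we conclude by Lemma \ref{lem:sum} with $\sigma=1+p_r^*/\beta$.
\end{proof}

\section{The proof of Theorem \ref{thm:strong} and its corollary}\label{sec:strong}

For cubes $R\ne Q$, the previous section used only the bound $b(R)\le\osc(f;R)$. We now use the full packing estimate \eqref{eq:pack} on every cube of $\cS$.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Here $0<\theta<1$. Assume that $|Q|=w(Q)=1$, and let $\cS$, $b$, $T$, $G_k$, $\cS_{\lambda,k}$ and $B$ be as in Section \ref{sec:main}, so that \eqref{eq:G} and \eqref{eq:leb} hold. Put
\[
A=\|a_w\|_{D_{p^*}}a(Q),\qquad N(R)=a(R)^pw(R)|R|^{-\theta}.
\]
Since $N(R)^{1/(1-\theta)}=a_w(R)^{p^*}|R|$, the $D_{p^*}$ condition and H\"older's inequality give
\begin{equation}\label{eq:dual}
\sum_{R\in\cA}N(R)\,y_R^\theta\le A^p\Big(\sum_{R\in\cA}y_R\Big)^\theta
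\end{equation}
for every disjoint family $\cA\subset\cD(Q)$ and all numbers $y_R\ge0$.

Let $\cS_+=\{R\in\cS:b(R)>0\}$. For $R\in\cS_+$ set $e(R)=b(R)|R|/T(R)\in(0,1]$. By \eqref{eq:pack} we have $T(R)/|R|\le a(R)$, and hence
\begin{equation}\label{eq:one}
b(R)^qw(R)=e(R)^q\Big(\frac{T(R)}{|R|}\Big)^{p+\theta}w(R)\le e(R)N(R)T(R)^\theta .
\end{equation}

\emph{Step 1: a continuous decomposition into disjoint families.} To each $R\in\cS_+$ we attach the interval
\[
I_R=[L(R),L(R)+e(R)),\qquad L(R)=\sum_{R'\in\cS_+,\ R'\supsetneq R}e(R').
\]
The intervals attached to $R$ and to its ancestors in $\cS_+$ form a partition of $[0,L(R)+e(R))$. This has two consequences for the families
\[
\cA_t=\{R\in\cS_+:t\in I_R\},\qquad t\ge0 .
\]
First, $\cA_t$ is a disjoint family. Second, if $I_R$ meets $[t,\infty)$, then $R$ is contained in a cube of $\cA_t$. Let $\Theta(t)=\sum_{R\in\cA_t}T(R)$ and $Y(t)=\int_t^\infty\Theta$. Since $|I_R|T(R)=b(R)|R|$, we have $Y(0)=T(Q)\le B$ and
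\[
Y(t)\le\sum_{R:\ I_R\cap[t,\infty)\ne\emptyset}b(R)|R|\le\sum_{R\in\cA_t}T(R)=\Theta(t).
\]
The function $Y$ is absolutely continuous and $Y'=-\Theta\le-Y$ a.e. Therefore
\begin{equation}\label{eq:decay}
\int_t^\infty\Theta\le B\exp(-t).
\end{equation}

\emph{Step 2: the estimate for $G_k$.} For $R\in\cS_+$, the set of all $\lambda>0$ with $R\in\cS_{\lambda,k}$ is a possibly empty subinterval of $(0,b(R))$. Write its length as $\gamma_k(R)b(R)$, where $0\le\gamma_k(R)\le1$, and put
\[
\Theta_k(t)=\sum_{R\in\cA_t}\gamma_k(R)T(R)\le\Theta(t).
\]
By \eqref{eq:leb},
\begin{equation}\label{eq:mass}
\int_0^\infty\Theta_k=\sum_{R\in\cS_+}\gamma_k(R)b(R)|R|=\int_0^\infty|\{G_k>\lambda\}|\,d\lambda\le2^{-k}B .
\end{equation}
Using \eqref{eq:one}, the inequality $\gamma_k\le\gamma_k^\theta$ and \eqref{eq:dual}, we find
\begin{align*}
\int_QG_k^q\,w&=q\int_0^\infty\lambda^{q-1}\sum_{R\in\cS_{\lambda,k}}w(R)\,d\lambda
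\le q\sum_{R\in\cS_+}\gamma_k(R)b(R)^qw(R)\\
&\le q\int_0^\infty\sum_{R\in\cA_t}N(R)\big(\gamma_k(R)T(R)\big)^\theta dt
\le qA^p\int_0^\infty\Theta_k^\theta .
\end{align*}
By Jensen's inequality on each interval $[j,j+1]$, together with \eqref{eq:decay} and \eqref{eq:mass},
\[
\int_0^\infty\Theta_k^\theta\le B^\theta\sum_{j\ge0}\min\{2^{-k},\exp(-j)\}^\theta\le\frac{2^{-k\theta/2}B^\theta}{1-\exp(-\theta/2)}\le\frac3\theta\,2^{-k\theta/2}B^\theta .
\]
Recalling that $q/\theta=s+1$, we have proved that
\[
\|G_k\|_{L^q(w)}\le\big(3(s+1)\big)^{1/q}\,2^{-\frac k{2(s+1)}}A^{\frac s{s+1}}B^{\frac1{s+1}} .
\]
The theorem follows by summing in $k$ and using $B\le a(Q)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frac}]
Let $s=n/\alpha$, so that $a(R)^pw(R)=|R|^\theta\mu(R)$ when $w(R)>0$. For disjoint subcubes $Q_i$ of $Q$ we have $\sum_i|Q_i|^\theta\mu(Q_i)\le(\sum_i|Q_i|)^\theta\mu(Q)$. Thus $\|a\|=1$, and Theorem \ref{thm:main} applies if $p\ge s$. If $p<s$, then $a_w(R)^{p^*}|R|=\mu(R)^{p^*/p}$ and $p^*>p$. Thus $\|a_w\|_{D_{p^*}}=1$, and Theorem \ref{thm:strong} applies.
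\end{proof}

\section{Sharpness of the exponents and of the constant}\label{sec:examples}

In this section $m=1$, distances and $|x|$ refer to the maximum norm, and $D(R)=\sup_{x\in R}|x|\ge\ell(R)/2$. Implicit constants may depend on $n$ and on the exponents.

\begin{lemma}\label{lem:v}
Let $0<\theta\le1$. Let $d\ge0$ be a $1$-Lipschitz function on $\R^n$ such that $|\{d<y\}|\lesssim y^n$ for all $y>0$. Then $v=d^{\,n(\theta-1)}$ belongs to $A_1$, and
\[
v(E)\lesssim(|E|/|R|)^\theta v(R)
\]
for every cube $R$ and every measurable $E\subset R$.
\end{lemma}

\begin{proof}
The decreasing rearrangement of $v$ satisfies $v^*(y)\lesssim y^{\theta-1}$, so $v(E)\lesssim|E|^\theta$ for every $E$. If $\inf_Rd<\ell(R)$, then $d\le2\ell(R)$ on $R$. Hence $v\gtrsim|R|^{\theta-1}$ on $R$, which gives both the $A_1$ condition on $R$ and the stated inequality. Otherwise $v$ is comparable to a constant on $R$, and both are clear.
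\end{proof}

Given a weight $w>0$ a.e. and a constant $C_0>0$, we will use the functional
\begin{equation}\label{eq:a}
a(R)=C_0\Big(\frac{v(R)}{w(R)}\Big)^{1/p}\ \text{ if }\theta\le1,\qquad
a(R)=C_0\Big(\frac{|R|^\theta}{w(R)}\Big)^{1/p}\ \text{ if }\theta>1,
\end{equation}
where in the first case $v$ is as in Lemma \ref{lem:v}. It belongs to $SD_p^s(w)$. This follows from the lemma in the first case, and from $\sum_i|Q_i|^\theta\le(\sum_i|Q_i|)^\theta$ in the second.

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
Choose $0<c_k\le4^{-n}$ with $\sum_kc_k<\infty$ and $\sum_kc_k^\eta=\infty$ for every $\eta<1$. A small multiple of $1/(k\log^2(k+1))$ will do. Define
\[
r_1=\tfrac12,\qquad\ell_k=c_k^{1/n}r_k,\qquad r_{k+1}=\ell_k/4\le r_k/16 .
\]
Let $Q_k$ be the cube with center $x_k=(r_k,0,\dots,0)$ and side $\ell_k$. On $Q_k$ we have $\frac78r_k\le|x|\le\frac98r_k$, so these are disjoint subcubes of $Q=[-1,1)^n$. Let
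\[
f=\sum_kr_k^{-n}\chi_{Q_k}.
\]
Then $\int f=\sum_kc_k<\infty$ and $f(x)\lesssim|x|^{-n}$. Using the first fact when $D(R)\le2\ell(R)$ and the second otherwise, we get
\begin{equation}\label{eq:oscf}
\osc(f;R)\le2f_R\lesssim D(R)^{-n}\qquad\text{for every cube }R .
\end{equation}
Let $Z=\{0\}\cup\bigcup_k\partial Q_k$. We take $w=|x|^{np}v$ with $v=d^{\,n(\theta-1)}$, where
\[
d(x)=\inf_k\,(|x-x_k|+\ell_k)\ \text{ if }\theta\le1,\qquad d(x)=\operatorname{dist}(x,Z)\ \text{ if }\theta>1 ,
\]
and we define $a$ by \eqref{eq:a} with $C_0$ large. Let us check \eqref{eq:start} and that $w\in A_\infty$.

Suppose that $\theta\le1$. Given $y>0$, let $j$ be the first index with $\ell_j<y$. Since $r_k<y$ for $k>j$, the set $\{d<y\}$ is contained in $\{|x-x_j|<y\}\cup\{|x|<2y\}$. So Lemma \ref{lem:v} applies. Since $w(R)\le D(R)^{np}v(R)$, we have $a(R)\ge C_0D(R)^{-n}$, and \eqref{eq:start} follows from \eqref{eq:oscf}. Moreover $w=v\,(|x|^{-n/2})^{-2p}$, where both $v$ and $|x|^{-n/2}$ are $A_1$ weights. Hence $w\in A_{2p+1}$.

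Suppose that $\theta>1$. If $R$ does not meet $Z$, then $f$ is constant on $R$. If it does, then $d\le\ell(R)$ on $R$, so $w(R)\le D(R)^{np}|R|^\theta$ and again $a(R)\ge C_0D(R)^{-n}$. This proves \eqref{eq:start}. Next, every cube $R$ of side $\ell$ contains a cube $R'$ of side $\ell/4$ on which $|x|\ge\ell/4$. On $R'$ the function $|x|$ varies by a factor of at most $2$, so $R'$ meets the closure of at most one $Q_k$. Hence $R'$ contains a cube $R''$ of side $\ell/12$ whose interior misses $Z$. On the concentric cube $\frac12R''$, both $|x|$ and $d(x)$ are at least $\ell/48$. As these functions are $1$-Lipschitz, $w\gtrsim\sup_Rw$ on $\frac12R''$. Thus $\sup_Rw\lesssim w(R)/|R|$, that is, $w\in RH_\infty\subset A_\infty$.

In both cases $v\gtrsim\ell_k^{n(\theta-1)}$ on $\frac12Q_k$, and so
\[
w(Q_k)\gtrsim r_k^{np}\ell_k^{n\theta}=r_k^{nq}c_k^\theta .
\]
Restricting the integral that defines the Lorentz quasi-norm to the disjoint intervals $(\frac12r_k^{-n},r_k^{-n})$, we obtain for $\tau<s+1$
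\[
\|f\|_{L^{q,\tau}(Q,w)}^\tau\gtrsim\sum_k\big(r_k^{-n}w(Q_k)^{1/q}\big)^\tau\gtrsim\sum_kc_k^{\tau/(s+1)}=\infty .
\]
Subtracting the constant $f_Q$ does not change this. The last assertions follow because $L^{t,\infty}\subset L^{q,\tau}$ on a probability space when $t>q$, and because $q<s+1$ when $p<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
Let $Q=[-\frac12,\frac12)^n$, $0<\delta\le\frac14$ and $J=\lfloor s\rfloor$. For $0\le j\le J$, let $Q_j$ be the cube centered at $0$ with $|Q_j|=2^{-j}\delta$. Put
\[
f=\frac1\delta\sum_{j=0}^J\chi_{Q_j},\qquad w=\chi_{\frac12Q_J}.
\]
Then $f_Q\le2$ and $\osc(f;Q)\le4$. The function $\delta f$ differs by at most $1$ from $\min\{J,\log_2^+(\delta(2|x|)^{-n})\}$. Since $\log|x|\in BMO$, there is a dimensional constant $C_1\ge1$ such that $\osc(f;R)\le C_1/\delta$ for all cubes $R$. Given $K\ge K_n:=16\cdot4^nC_1$, choose $\delta$ so that $K=4^nC_1\delta^{-1-1/s}$. Then $\delta\le\frac14$, because $s\ge1$. Define $a(Q)=4$, $a(R)=C_1/\delta$ if $w(R)=0$, and $a(R)=4K|R|^{1/s}$ for all other cubes.

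If $w(R)>0$ and $f$ is not constant on $R$, then $\ell(R)\ge\ell(Q_J)/4$. Hence $|R|^{1/s}\ge\frac124^{-n}\delta^{1/s}$ and $4K|R|^{1/s}\ge C_1/\delta$. This proves \eqref{eq:start}. For disjoint subcubes $R_i$ of a cube $R$,
\[
\sum_ia(R_i)^pw(R_i)\le(4K)^p\Big(\sum_i|R_i|\Big)^\theta w(R)\le K^p\Big(\frac{\sum_i|R_i|}{|R|}\Big)^\theta a(R)^pw(R),
\]
so $\|a\|\le K$. Finally, on $Q_J$,
\[
f-f_Q\ge\frac{J+1}\delta-2\ge\frac s{2\delta}\ge c_n\,sK^{\frac s{s+1}}a(Q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:Ar}]
Choose $\rho$ with $\max\{q,p_r^*\}<p+\theta\rho<t$. The first inequality means that $\rho>1$ and $p/\rho+\theta<r$. Let
\[
f=|x|^{-n/\rho},\qquad v=|x|^{n(\theta-1)},\qquad w=|x|^{np/\rho}v ,
\]
and define $a$ by \eqref{eq:a}; for $\theta\le 1$, Lemma \ref{lem:v} applies with $d=|x|$. The exponent of $w$ lies in $(-n,n(r-1))$, so $w\in A_r$. Integrating $f$ when $D(R)\le2\ell(R)$, and using its Lipschitz constant on $R$ otherwise, we get
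\[
\osc(f;R)\lesssim D(R)^{-n/\rho}\,\frac{\ell(R)}{D(R)} .
\]
If $\theta\le1$, then $a(R)\ge C_0D(R)^{-n/\rho}$. If $\theta>1$, then
\[
a(R)\ge C_0D(R)^{-n/\rho}\Big(\frac{\ell(R)}{D(R)}\Big)^{\frac ns-\frac np},
\]
and the last exponent lies in $(0,1]$. Since $\ell(R)/D(R)\le2$, \eqref{eq:start} holds for large $C_0$ in both cases. For large $\lambda$ we have $w\{f>\lambda\}\approx\lambda^{-(p+\theta\rho)}$. Hence $f-f_Q\notin L^{t,\infty}(Q,w)$ for $Q=[-1,1)^n$.
\end{proof}

\section{Applications to higher order derivatives}\label{sec:higher}

The idea is to apply Maz'ya's truncation method (see \cite{Ha}) to the derivatives of order $m-1$, and then to return to $f$ by Hedberg's argument \cite{He}. To connect the two steps we need a strong first order inequality with a maximal function on the \emph{left} hand side. We derive it from Proposition \ref{pro:local}.

After a dilation, and after multiplying $u$ and $v$ by the same constant, we may assume that $\ell(Q)=u(Q)=1$. In this section $M$ is the dyadic maximal operator of $Q$, $\|\cdot\|_t$ is the norm of $L^t(Q,dx)$, and implicit constants depend on $n,m,p,t$. We write
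\[
\mathcal E(g)=[u,v]_{A_p}\int_Q|\nabla g|^pv,\qquad t^*=\frac{nt}{n-t},
\]
and
\[
q_0=p\Big(1+\frac1n\Big),\qquad q_1=p\Big(1+\frac{t^*}n\Big)=\frac{pn}{n-t}.
\]
Since $t^*>1$, we have $q_1>q_0$.

\begin{lemma}\label{lem:M}
Let $1\le t<n$, and let $h\in W^{1,t}(Q)$ be nonnegative and vanish on at least half of $Q$. Then
\[
\int_Q(Mh)^{q_1}u\lesssim\mathcal E(h)\,\|h\|_{t^*}^{q_1-p}.
\]
\end{lemma}

\begin{proof}
We first claim that every $g$ with the same properties as $h$ satisfies
\begin{equation}\label{eq:weakM}
u\{Mg>\lambda\}\lesssim\lambda^{-q_0}\mathcal E(g)\|g\|_1^{p/n},\qquad\lambda>0 .
\end{equation}
In this proof oscillations are taken with respect to constants. The $(1,1)$ Poincar\'e inequality and \eqref{eq:Ap} give
\[
\osc(g;R)^pu(R)\lesssim|R|^{p/n}[u,v]_{A_p}\int_R|\nabla g|^pv .
\]
So $g$ satisfies \eqref{eq:H} for the weight $u$, with $s=n$ and $A^p\approx\mathcal E(g)$. Also $\|g\|_1\le2\osc(g;Q)\lesssim\mathcal E(g)^{1/p}$, which proves \eqref{eq:weakM} for $\lambda<2\|g\|_1$. For $\lambda\ge2\|g\|_1$, let $\tilde g$ be obtained by replacing $g$ with its average on each maximal dyadic cube where that average exceeds $\lambda$. A cube $R\in\cD(Q)$ either lies inside one of these cubes or contains all those that it meets. In both cases $\osc(\tilde g;R)\le\osc(g;R)$. Moreover $\tilde g-\tilde g_Q>\lambda/2$ on $\{Mg>\lambda\}$. Proposition \ref{pro:local}, applied to $\tilde g$, now gives \eqref{eq:weakM}.

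For $j\in\mathbb Z$ let $h_j=\min\{(h-2^j)_+,2^j\}$. These functions vanish on at least half of $Q$, and $\sum_j\mathcal E(h_j)\le\mathcal E(h)$. By Chebyshev's inequality,
\[
\|h_j\|_1^{p/n}\le\big(2^j|\{h>2^j\}|\big)^{p/n}\le2^{-j(q_1-q_0)}\|h\|_{t^*}^{q_1-p}.
\]
For each $i\in\mathbb Z$ we have $Mh\le2^i+\sum_{j\ge i}Mh_j$. Let $\eta=(q_1-q_0)/(2q_0)$. If $Mh(x)>2^{i+1}$, then $Mh_j(x)>(1-2^{-\eta})2^{i-\eta(j-i)}$ for some $j\ge i$. Hence \eqref{eq:weakM} yields
\[
2^{iq_1}u\{Mh>2^{i+1}\}\lesssim\|h\|_{t^*}^{q_1-p}\sum_{j\ge i}2^{-(j-i)(q_1-q_0)/2}\,\mathcal E(h_j).
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
Choose a polynomial $\pi$ of degree less than $m$ such that $0$ is a median on $Q$ of each derivative $D^\sigma(f-\pi)$ with $|\sigma|=m-1$. Let
\[
g=\sum_{|\sigma|=m-1}|D^\sigma(f-\pi)| .
\]
Taking positive and negative parts, we write $g$ as a sum of a bounded number of functions $h$ as in Lemma \ref{lem:M}, each with $|\nabla h|\lesssim|\nabla^mf|$. The classical Poincar\'e-Sobolev inequality gives $\|h\|_{t^*}\lesssim\|\nabla h\|_t$. Therefore
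\begin{equation}\label{eq:g}
\|g\|_{t^*}\lesssim\|\nabla^mf\|_t,\qquad
\int_Q(Mg)^{q_1}u\lesssim[u,v]_{A_p}\|\nabla^mf\|_t^{q_1-p}\int_Q|\nabla^mf|^pv .
\end{equation}
We claim that
\begin{equation}\label{eq:hed}
|f-P_Qf|^\kappa\lesssim(Mg)^{q_1}\|g\|_{t^*}^{\kappa-q_1}\qquad\text{a.e. on }Q.
\end{equation}
If $m=1$, then $\kappa=q_1$ and $|f-f_Q|\le g+g_Q\le2Mg$ a.e. Let $m\ge2$. By \eqref{eq:proj} and the $(1,1)$ Poincar\'e inequality of order $m-1$, applied to $f-\pi$,
\[
\osc(f;R)\lesssim\ell(R)^{m-1}g_R,\qquad R\in\cD(Q).
\]
Let $x$ be a Lebesgue point of $f$, and let $Q=R_0\supset R_1\supset\cdots$ be the dyadic cubes containing it. By \eqref{eq:proj}, $P_{R_j}f(x)\to f(x)$ and $|P_{R_{j+1}}f(x)-P_{R_j}f(x)|\lesssim\osc(f;R_j)$. Thus
\[
|f(x)-P_Qf(x)|\lesssim\sum_{j\ge0}2^{-j(m-1)}\min\big\{Mg(x),\,2^{jn/t^*}\|g\|_{t^*}\big\}.
\]
We have $0<m-1<n/t^*$, because $t<n/m$. Extend the sum to $j\in\mathbb Z$ and split it where the two entries of the minimum are equal. This bounds it by a multiple of $Mg(x)^{1-\zeta}\|g\|_{t^*}^\zeta$, where $\zeta=(m-1)t^*/n$. Since
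\[
1-\zeta=\frac{n-mt}{n-t}=\frac{q_1}\kappa,
\]
we obtain \eqref{eq:hed}. Combining \eqref{eq:hed} and \eqref{eq:g},
\[
\int_Q|f-P_Qf|^\kappa u\lesssim[u,v]_{A_p}\|\nabla^mf\|_t^{\kappa-p}\int_Q|\nabla^mf|^pv .
\]
This is the stated inequality, as $(\kappa-p)/\kappa=mt/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:higher}]
We may assume that the right hand sides are finite. For (1), take $t=1$ in Theorem \ref{thm:higher} and bound the last factor by \eqref{eq:Ap}. For (2), take $u=v=w$ and $t=p/r$. By \eqref{eq:Ap} with exponent $r$,
\[
\frac1{|Q|}\int_Q|\nabla^mf|^{p/r}\le[w]_{A_r}^{1/r}\|\nabla^mf\|_{L^p(Q,w)}^{p/r}.
\]
Hence $f\in W^{m,t}(Q)$, and the theorem gives the estimate. The bound by $[w]_{A_r}^{1/p}$ follows from $[w]_{A_p}\le[w]_{A_r}$.

To see that $1/p$ is optimal, let $Q=[-1,1)^n$ and $0<\varepsilon<1$. Let $u=v=w$ be equal to $\varepsilon$ where $|x_1|<\frac12$ and to $1$ elsewhere, so that $[w]_{A_r}\le1/\varepsilon$ for all $r\ge1$. Fix a smooth function $f$ equal to $0$ for $x_1\le-\frac12$ and to $1$ for $x_1\ge\frac12$. No polynomial agrees with $f$ on $Q\cap\{|x_1|>\frac12\}$, so $\|f-P_Qf\|_{L^\kappa(Q,w)}\gtrsim1$ uniformly in $\varepsilon$. On the other hand, $\|\nabla^mf\|_{L^p(Q,w)}\lesssim\varepsilon^{1/p}$. Letting $\varepsilon\to0$ rules out every smaller power.
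\end{proof}

\end{document}
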